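\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Linear Functions over Large Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the (1+1) evolutionary algorithm with mutation rate $c/n$ optimises every linear function on $\{0,\dots,r\}^n$ in expected time at most
$(1+o(1))\frac{rn}{c}\bigl(e^c\ln n+(e^c-1)\ln r\bigr)$,
and that this bound is attained whenever $\ln r\le n^{o(1)}$.
The order of the worst case was previously known only for $r=O(\sqrt{\log n/\log\log n})$, and it was open whether a larger alphabet can force more than $O(rn\log n)$ iterations. This happens exactly when $r$ is not polynomially bounded in~$n$.
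Using a second drift function, we also determine the worst case up to constant factors for every~$r$. For $\ln r\ge\sqrt n\ln n$ it is $\Theta(rn^{3/2})$.
\end{abstract}

\section{Introduction}

The behaviour of the (1+1) evolutionary algorithm ((1+1)~EA) on linear functions is a basic question in the theory of randomised search heuristics. Over bit strings it is well understood. Droste, Jansen and Wegener~\cite{DJW} proved that the expected optimisation time is $\Theta(n\log n)$ for mutation rate $1/n$. Doerr and Goldberg~\cite{DG} extended this to all rates $c/n$, and Witt~\cite{Witt} found the precise value $(1+o(1))(e^c/c)\,n\ln n$. To first order, the coefficients of the function do not matter.

Many problems have variables that take more than two values, and the number of values often grows with the instance. For example, a shortest-path tree is naturally encoded by naming a predecessor for each vertex~\cite{STW}. Doerr, Johannsen and Schmidt~\cite{DJS} began the study of linear functions on $\{0,\dots,r\}^n$. They proved an $O(n\log n)$ bound for $r=2$, and showed that for large $r$ no linear drift function works for all coefficients at once. Doerr and Pohl~\cite{DP} obtained a lower bound of $(1-o(1))rn\ln n/c$ and the upper bound
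\begin{equation}\label{eq:DP}
(1+o(1))(e^c/c)\,rn\ln n+O(r^3n\log\log n).
\end{equation}
These have the same order only for $r=O(\sqrt{\log n/\log\log n})$. When all coefficients are equal and $c=1$, Doerr, Doerr and K\"otzing~\cite{DDK} showed that the expected time is $(1+o(1))ern\ln n$ for every~$r$. For general coefficients, the survey of Doerr and Neumann~\cite[Section~7.3.1]{DN} records as an open problem whether larger alphabets lead to a running time worse than $O(rn\log n)$.

We solve this problem. The bound $O(rn\log n)$ holds for all linear functions if and only if $r$ is polynomially bounded in $n$, and the leading constant $e^c/c$ remains valid if and only if $r=n^{o(1)}$. Theorem~\ref{thm:sharp} gives the worst case up to a factor $1+o(1)$ whenever $\ln r\le n^{o(1)}$. For instance, for $r=n$ and $c=1$ it is $(2e-1+o(1))n^2\ln n$, where (\ref{eq:DP}) gives $O(n^4\log\log n)$. Theorem~\ref{thm:all} gives the order of the worst case with no restriction on~$r$.

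\section{Setting and Results}

\subsection{The algorithm}

We consider the minimisation of functions $f(x)=\sum_{i=1}^n w_ix_i$ on $\{0,\dots,r\}^n$, where $r\ge1$ and the coefficients are non-zero reals. The algorithm below is invariant under permuting positions and under replacing $x_i$ by $r-x_i$. We may therefore assume that $0<w_1\le\dots\le w_n$, so that the optimum is~$\mathbf 0$.

\begin{definition}
Fix $c>0$ and let $p=c/n$. The \emph{(1+1)~EA} starts from a uniformly random string. In each iteration it forms an offspring $y$ of the current string $x$ by changing each position, independently with probability $p$, to a uniformly random different value. The next string is $x'=y$ if $f(y)\le f(x)$, in which case $y$ is \emph{accepted}, and $x'=x$ otherwise. The \emph{optimisation time} $T$ is the number of iterations until the current string is~$\mathbf 0$.
\end{definition}

\begin{example}
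The \emph{radix function} has $w_i=(r+1)^{i-1}$. An offspring $y\ne x$ is accepted if and only if the most significant changed position has decreased.
\end{example}

Throughout, $c$ is constant and $n$ is sufficiently large. Implied constants may depend on $c$ and on auxiliary constants, but never on $r$ or~$f$. We put
\[
q=(1-p)^{n-1},\qquad \tau=\frac r{pq}=(1+o(1))\frac{e^c}{c}\,rn .
\]
An iteration is \emph{simple} if $y$ differs from $x$ in exactly one position and is smaller there. Each particular such offspring has probability $1/\tau$. We write $H_a=\sum_{v=1}^a1/v$ and $z_+=\max\{z,0\}$.

\subsection{A drift theorem}

We use the variable drift theorem of Johannsen~\cite{Joh} in the following form. For constant $\rho$ it is the multiplicative drift theorem of Doerr, Johannsen and Winzen~\cite{mult}.

\begin{theorem}\label{thm:drift}
Let $Z$ be a function on the search space with $Z(\mathbf 0)=0$ and $1\le Z(x)\le z_{\max}$ for $x\neq\mathbf 0$. Let $\rho\colon[1,z_{\max}]\to(0,\infty)$ be continuous and non-decreasing. If $E[Z(x)-Z(x')]\ge\rho(Z(x))Z(x)$ for all $x\ne\mathbf 0$, then, from any initial string,
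\[
E[T]\le\frac1{\rho(1)}+\int_1^{z_{\max}}\frac{dz}{z\rho(z)} .
\]
\end{theorem}

\subsection{Our results}

Let $T^*(n,r)$ be the maximum of $E[T]$ over all linear functions.

\begin{theorem}\label{thm:sharp}
Let
\[
F(n,r)=\frac{rn}{c}\Bigl(e^c\ln n+(e^c-1)\ln r\Bigr).
\]
For every $r$, every linear function and every initial string, $E[T]\le(1+o(1))F(n,r)$. If $\ln r\le n^{o(1)}$, then on the radix function $T\ge(1-o(1))F(n,r)$ with probability $1-o(1)$, and hence $T^*(n,r)=(1+o(1))F(n,r)$.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $m=\min\{\sqrt n,\max\{1,\ln r/\ln n\}\}$. For every $r$,
\[
T^*(n,r)=\Theta\Bigl(rn\,m\ln\frac{en}{m^2}\Bigr).
\]
The upper bound holds from every initial string, and the lower bound holds for the radix function.
\end{theorem}

Thus $T^*(n,r)=\Theta(rn\log(rn))$ for $\ln r\le n^{1/2-\Omega(1)}$, and $T^*(n,r)=\Theta(rn^{3/2})$ for $\ln r\ge\sqrt n\ln n$. The two thresholds in the introduction follow: Theorem~\ref{thm:sharp} applies when $\ln r/\ln n$ is bounded, and Theorem~\ref{thm:all} gives $T^*=\omega(rn\log n)$ when it tends to infinity.

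The extra time has a simple source. A position that receives a random value makes about $\ln r$ improvements before it reaches zero. Each of these may carry along random values for less significant positions, which then do the same. The lower bounds follow this cascade, and the drift functions pay for it in advance.

Our drift functions depend on the objective function. They have one part that copies the ratios of the coefficients and one part whose growth from position to position is limited. This technique is due to Doerr and Goldberg~\cite{DG}, and versions of it appear in~\cite{Witt,DP}. Here the two parts are added together, and the second is logarithmic in the values $x_i$. Lemma~\ref{lem:rise} divides the cost between them. For very large alphabets we also make the drift function saturate.

\section{Construction of the First Drift Function}

\subsection{Notation}

Fix the current string $x$. Let $D_i$ be the event $x_i'<x_i$, and let $R_i$ be the event $x'_i>x_i$, which we call a \emph{rise} of position~$i$. Then
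\begin{equation}\label{eq:D}
\frac{x_i}{\tau}\le\Pr(D_i)\le\frac{px_i}{r}=\frac{x_i}{q\tau}.
\end{equation}
Define the \emph{mass} up to position $j$, and its largest possible value, by
\[
\mu_j(x)=\sum_{l\le j}\frac{w_lx_l}{w_jr},\qquad b_j=\sum_{l\le j}\frac{w_l}{w_j}\le n .
\]
Let $\mu_j^+=(\mu_j(x')-\mu_j(x))_+$ and $\mu_j^-=(\mu_j(x)-\mu_j(x'))_+$. The contribution of the simple iterations to $E[\mu_j^-]$ is
\begin{equation}\label{eq:zeta}
\zeta_j=\frac1\tau\sum_{l\le j}\frac{w_l}{w_jr}\cdot\frac{x_l(x_l+1)}2 .
\end{equation}

\subsection{Descents}\label{sec:descent}

A \emph{descent} is the Markov chain that moves from $v\ge1$ to a uniform element of $\{0,\dots,v-1\}$ and stops at~$0$. Started at $a$, it visits each $v<a$ with probability $1/(v+1)$, because its first value in $\{0,\dots,v\}$ is uniform on that set.

Let $\chi$ be a non-decreasing function on $\{0,\dots,r\}$ with $\chi(0)=0$. The expected sum of $\chi$ along a descent from $a$ is
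\[
\widehat\chi(a)=\chi(a)+\sum_{v<a}\frac{\chi(v)}{v+1}.
\]
This is non-decreasing in $a$, and conditioning on the first step gives
\begin{equation}\label{eq:first}
\widehat\chi(a)-\frac1a\sum_{v<a}\widehat\chi(v)=\chi(a)\qquad(a\ge1).
\end{equation}
If $\chi(a)=1$ for all $a\geq1$, then $\widehat\chi(a)=H_a$. In general,
\begin{equation}\label{eq:hat}
\widehat\chi(a)\le H_a\chi(a),\qquad\text{and}\qquad \widehat\chi(a)\le2\delta a\ \text{ if $\chi(v)\le\delta v$ for all $v$}.
\end{equation}

\begin{lemma}\label{lem:cond}
For $l\ne i$ we have $\Pr(R_l\cap D_i)\le p\Pr(D_i)$. Also, for $\chi$ as above,
\[
E\bigl[(\widehat\chi(x_i)-\widehat\chi(x_i'))\one_{D_i}\bigr]\ge\chi(x_i)\Pr(D_i).
\]
\end{lemma}

\begin{proof}
Condition on all entries of $y$ except $y_l$, and suppose that $R_l\cap D_i$ has conditional probability $s>0$. Then $s\le p$, and $D_i$ also occurs if $y_l=x_l$. So $D_i$ has conditional probability at least $s+1-p\ge s/p$.

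For the second claim, condition on all entries except $y_i$. The values of $y_i$ for which $D_i$ occurs are equally likely and form an initial segment of $\{0,\dots,x_i-1\}$. If this segment is non-empty, the average of $\widehat\chi$ over it is at most the average over the whole set. Now apply~(\ref{eq:first}).
\end{proof}

\subsection{Paying for a rise}

For a constant $\eps\in(0,1)$, let
\[
\kappa=\frac p{\eps q},\qquad K=\kappa n,\qquad C=\frac{1+\kappa/p}q,\qquad
\theta_{ij}(a)=p(1+\kappa b_j)\min\Bigl\{1,\frac{Cw_ia}{w_jr}\Bigr\}.
\]
Both $K$ and $C$ are $\Theta(1)$. The next lemma is used in both upper bounds. It charges a rise of position $j$ either to a loss of mass or to an improvement of a more significant position.

\begin{lemma}\label{lem:rise}
For every string $x$ and every position $j$,
\[
\Pr(R_j)+\kappa E[\mu_j^+]\le\eps\kappa\zeta_j+\sum_{i>j}\theta_{ij}(x_i)\Pr(D_i).
\]
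\end{lemma}

\begin{proof}
Call a position $i>j$ \emph{large} if $Cw_ix_i\ge w_jr$, and \emph{small} otherwise. Let $\mathcal E$ be the union of the events $D_i$ over large~$i$. We always have $\mu_j^+\le\sum_{l\le j}(w_l/w_j)\one_{R_l}$. So, by Lemma~\ref{lem:cond}, the contribution of $\mathcal E$ to the left-hand side is at most
\[
p(1+\kappa b_j)\sum_{i\text{ large}}\Pr(D_i)=\sum_{i\text{ large}}\theta_{ij}(x_i)\Pr(D_i).
\]

Let $V_i=w_i(x_i-y_i)_+/(w_jr)$. Let $V$ be the sum of $V_i$ over small $i$, and let $V'=\sum_{l<j}V_l$. If $y$ is accepted and $\mathcal E$ fails, then no large position decreases, and so $\sum_{l\le j}w_l(y_l-x_l)\le w_jrV$. This implies
\[
\mu_j^+\le V\qquad\text{and}\qquad y_j-x_j\le r(V+V').
\]
The entry $y_j$ is independent of $V+V'$ and takes each value above $x_j$ with probability $p/r$. Hence the complement of $\mathcal E$ contributes at most $(p+\kappa)E[V]+pE[V']$.

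Now $E[(x_i-y_i)_+]=x_i(x_i+1)/(2q\tau)$. By~(\ref{eq:zeta}), $pE[V']\le p\zeta_j/q=\eps\kappa\zeta_j$. For small $i$, we use $x_i(x_i+1)/2\le x_i^2$ and~(\ref{eq:D}) to obtain
\[
(p+\kappa)E[V_i]\le\frac{p+\kappa}{q}\cdot\frac{w_ix_i}{w_jr}\Pr(D_i)
=p\,\frac{Cw_ix_i}{w_jr}\Pr(D_i)\le\theta_{ij}(x_i)\Pr(D_i).\qedhere
\]
\end{proof}

\subsection{Definition of $Z$}

Fix $\eps\in(0,1/2)$. Choose a constant $a_0\ge1$ such that $\eps qa/2\ge H_a$ for all $a\ge a_0$, and let $M=2a_0/\eps$. For $i=1,\dots,n$ in turn, define
\[
\chi_i(a)=(1+\eps)\sum_{j<i}g_j\theta_{ij}(a),\qquad
\alpha_i=1+M\chi_i(1),\qquad g_i=\alpha_i+\widehat\chi_i(r).
\]
The number $g_i$ is the price of a rise of position~$i$. The drift function is
\[
Z(x)=\sum_i\bigl(\alpha_i\one_{x_i\ne0}+\widehat\chi_i(x_i)\bigr)+\kappa\sum_jg_j\mu_j(x).
\]
Clearly $Z(\mathbf 0)=0$ and $Z(x)\ge1$ otherwise. We can also write $Z(x)=\sum_i\varphi_i(x_i)$, where
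\[
\varphi_i(a)=\alpha_i\one_{a\ne0}+\widehat\chi_i(a)+\gamma_ia,\qquad
\gamma_i=\kappa\sum_{j\ge i}\frac{g_jw_i}{w_jr}.
\]

\subsection{The size of the weights}

Let $C'=(M+2)C$ and $\lambda=(1+\eps)p(H_r+M+KC')$, and put $w_{n+1}=\infty$. The following lemma bounds $Z$. It also shows that $\varphi_i(a)$ can be large only if $w_ia$ outweighs many other positions.

\begin{lemma}\label{lem:size}
There is a constant $C_1\ge1$ such that, for all $i$, all $a$ and all $0\le k\le n$,
\[
\varphi_i(a)\le C_1e^{\lambda k}\max\Bigl\{1,\frac{w_ia}{w_{k+1}r}\Bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $a\ge1$. Let $u_j=(1+\kappa b_j)g_j$. Applying~(\ref{eq:hat}) to each summand of $\chi_i$ gives
\begin{equation}\label{eq:rec}
\alpha_i+\widehat\chi_i(a)\le1+(1+\eps)p\sum_{j<i}u_j\min\Bigl\{H_r+M,\frac{C'w_ia}{w_jr}\Bigr\}.
\end{equation}
For $j<i$ we have $b_i\le i-j+nw_j/w_i$, so $1+\kappa b_i\le e^{\kappa(i-j)}+Kw_j/w_i$. Take $a=r$ in~(\ref{eq:rec}) and multiply by $1+\kappa b_i$. Pairing $e^{\kappa(i-j)}$ with the first entry of the minimum and $Kw_j/w_i$ with the second, we get
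\[
u_i\le1+K+\lambda\sum_{j<i}e^{\kappa(i-j)}u_j .
\]
By induction, $u_i\le(1+K)e^{\kappa i}(1+\lambda)^{i-1}$. Therefore
\begin{equation}\label{eq:low}
\lambda\sum_{j\le k}u_j=O(e^{\lambda k}).
\end{equation}

For $i>k$ let $v_i=u_iw_{k+1}/w_i$. Use~(\ref{eq:rec}) with $a=r$ again, taking the first entry of the minimum for $j\le k$ and the second for $j>k$. This gives $v_i\le O(e^{\lambda k})+O(p)\sum_{k<j<i}v_j$, and hence
\begin{equation}\label{eq:high}
v_i\le O(e^{\lambda k})(1+O(p))^n=O(e^{\lambda k}).
\end{equation}
Finally, split both~(\ref{eq:rec}) and the sum defining $\gamma_i$ at~$k$. We obtain
\[
\varphi_i(a)\le1+(\lambda+\kappa)\sum_{j\le k}u_j+O(p)\,\frac{w_ia}{w_{k+1}r}\sum_{j>k}v_j .
\]
Since $\kappa=O(\lambda)$, the lemma follows from (\ref{eq:low}) and~(\ref{eq:high}).
\end{proof}

\section{The Sharp Upper Bound}

Let $M_1=(c+1)/\eps^2$, $N=C_1M_1n/\eps$ and $\rho_k=(1-p)^{-k}/\tau$. The relative drift of $Z$ is always at least about $1/\tau$, and it is larger when $Z$ is large.

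\begin{lemma}\label{lem:driftZ}
Let $x\ne\mathbf 0$ and $0\le k<n$. If $k=0$ or $Z(x)\ge Ne^{\lambda k}$, then
\[
E[Z(x)-Z(x')]\ge(1-\eps)^4\rho_kZ(x).
\]
\end{lemma}

\begin{proof}
A rise of position $j$ increases $\alpha_j\one_{x_j\neq0}+\widehat\chi_j(x_j)$ by at most $g_j$. So
\begin{align*}
Z(x)-Z(x')\ge{}&\sum_i\one_{D_i}\bigl(\alpha_i\one_{x_i'=0}+\widehat\chi_i(x_i)-\widehat\chi_i(x_i')\bigr)\\
&+\kappa\sum_jg_j\mu_j^--\sum_jg_j(\one_{R_j}+\kappa\mu_j^+).
\end{align*}
By Lemma~\ref{lem:rise}, the last sum has expectation at most
\[
\eps\kappa\sum_jg_jE[\mu_j^-]+\frac1{1+\eps}\sum_i\chi_i(x_i)\Pr(D_i).
\]
Together with Lemma~\ref{lem:cond} and~(\ref{eq:D}), this shows that the drift is at least
\begin{equation}\label{eq:net}
\sum_i\alpha_i\Pr(D_i,\ x_i'=0)+\frac\eps{2\tau}\sum_ix_i\chi_i(x_i)+(1-\eps)\kappa\sum_jg_jE[\mu_j^-].
\end{equation}

Let $I=\{i\mid x_i\ne0\}$ if $k=0$, and let $I=\{i\mid w_ix_i\ge M_1w_{k+1}r\}$ otherwise. Every $i\in I$ exceeds~$k$. If $k>0$, Lemma~\ref{lem:size} shows that the other positions contribute at most $nC_1M_1e^{\lambda k}\le\eps Z(x)$ to $Z(x)$. So in both cases
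\begin{equation}\label{eq:I}
\sum_{i\in I}\varphi_i(x_i)\ge(1-\eps)Z(x).
\end{equation}

For $i\in I$, let $A_i$ be the event that $y_i=0$, that no other position above $k$ is changed, and that
\[
\sum_{l\le k}w_l(y_l-x_l)_+\le\eps w_ix_i .
\]
This sum is empty if $k=0$. Otherwise its expectation is at most $cw_{k+1}r\le\eps^2w_ix_i$. By independence and Markov's inequality,
\[
\Pr(A_i)\ge(1-\eps)\frac pr(1-p)^{n-k-1}=(1-\eps)\rho_k .
\]
The events $A_i$ are disjoint. On $A_i$ the offspring is accepted, and $\mu_j^-\ge(1-\eps)w_ix_i/(w_jr)$ for every $j\ge i$. Hence (\ref{eq:net}) is at least
\[
\sum_{i\in I}\Bigl((1-\eps)\rho_k\alpha_i+\frac{\eps}{2\tau}x_i\chi_i(x_i)+(1-\eps)^3\rho_k\gamma_ix_i\Bigr).
\]
If $x_i\ge a_0$, the middle term is at least $H_{x_i}\chi_i(x_i)/(q\tau)\ge\rho_k\widehat\chi_i(x_i)$. If $x_i<a_0$, then $\chi_i(v)\le v\chi_i(1)$ and~(\ref{eq:hat}) give $\widehat\chi_i(x_i)\le2a_0\chi_i(1)\le\eps\alpha_i$. In either case the $i$th summand is at least $(1-\eps)^3\rho_k\varphi_i(x_i)$. Now use~(\ref{eq:I}).
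\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}]
Lemma~\ref{lem:size} with $k=n$ gives $Z<Ne^{\lambda n}$. If $Z(x)=z\ge1$, apply Lemma~\ref{lem:driftZ} with $k=\lfloor\lambda^{-1}\ln\max\{1,z/N\}\rfloor<n$. As $\rho_k\ge e^{pk}/\tau$, the hypothesis of Theorem~\ref{thm:drift} holds with $z_{\max}=Ne^{\lambda n}$ and
\[
\rho(z)=\frac{(1-\eps)^4e^{-p}}{\tau}\max\{1,z/N\}^{p/\lambda}.
\]
Evaluating the integral, we find
\[
E[T]\le\frac{e^p\tau}{(1-\eps)^4}\Bigl(1+\ln N+\frac\lambda p(1-e^{-c})\Bigr).
\]
Here $\ln N=\ln n+O(1)$ and $\lambda/p=(1+\eps)\ln r+O(1)$. Since $\eps$ can be arbitrarily small, the bound follows.
\end{proof}

\section{Saturating Drift}

In this section we prove the upper bound in Theorem~\ref{thm:all}. If $\ln r\le n^{1/3}$, then $m\ln(en/m^2)\ge\frac13\max\{\ln n,\ln r\}$, and Theorem~\ref{thm:sharp} suffices. So assume that $\ln r>n^{1/3}$.

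The price of a rise in $Z$ grows without bound as $r$ increases, although a cascade can do no more than spoil all positions. We now cap the price at $1$ by passing to functions of the form $1-e^{-Z_s}$.

\subsection{Parameters and definitions}

We use Lemma~\ref{lem:rise} with $\eps=1/2$, so $\kappa=2p/q$ and $K=\kappa n$. The symbols $\lambda$, $\alpha$, $g$ and $\gamma$ are defined afresh. Let $C_2=2(1+K)/q$ and $\lambda=C_2pH_r$, and let
\[
B=\begin{cases}
\lfloor\ln n/(6\lambda)\rfloor&\text{if $\ln r\le\sqrt n\ln n$\quad(Case 1),}\\
\lfloor(8C_2p)^{-1/2}\rfloor&\text{otherwise\quad(Case 2).}
\end{cases}
\]
In both cases $B=\Theta(n/m)$. Let $\alpha=1/(8B)$ and $Q=4(1+8C_2pB^2)=O(n/m^2)$. For $d\ge1$, define non-decreasing sequences by
\[
\beta(d)=C_2p\sum_{1\le l<d}g(l),\qquad g(d)=\min\{1,\alpha+H_r\beta(d)\}.
\]
When $d$ increases by one, $\alpha+H_r\beta(d)$ increases by $\lambda g(d)$, and so by a factor of at most $1+\lambda$. Thus
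\begin{equation}\label{eq:g}
\alpha+H_r\beta(d)\le\alpha e^{\lambda d},\qquad g(d+l)\le e^{\lambda l}g(d).
\end{equation}
We also have $\beta(B)\le\alpha$. In Case~1 this holds because $\beta(B)\le\alpha n^{1/6}/H_r$, and in Case~2 because $\beta(B)\le C_2pB$.

For $0\le s\le n$, let
\begin{align*}
Y_s(x)&=\sum_{i>s}\bigl(\alpha\one_{x_i\ne0}+\beta(i-s)H_{x_i}\bigr),&
\Gamma_s(x)&=\kappa\sum_{j>s}g(j-s)\mu_j(x),\\
Z_s(x)&=Y_s(x)+\Gamma_s(x),& U_s(x)&=1-e^{-Z_s(x)}.
\end{align*}
Note that $U_n=0$. By~(\ref{eq:first}), the simple iterations contribute $G_s(x)/\tau$ to the drift of $Z_s$, where
\[
G_s(x)=\sum_{i>s}\bigl(\alpha\one_{x_i\ne0}+\beta(i-s)x_i\bigr)+\kappa\tau\sum_{j>s}g(j-s)\zeta_j .
\]
Since $x_i\ge H_{x_i}$ and $\tau\zeta_j\ge\mu_j(x)$, we have $G_s\ge Z_s$. We omit the argument when it is~$x$.

\subsection{The drift of $U_s$}

\begin{lemma}\label{lem:U}
For all $x$ and $s$, we have $E[U_s(x)-U_s(x')]\ge e^{-Z_s}G_s/(2\tau)$.
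\end{lemma}

\begin{proof}
Let $\Delta=Z_s(x)-Z_s(x')$, so that $U_s(x)-U_s(x')=e^{-Z_s}(e^\Delta-1)$. As $e^\Delta-1\ge\Delta$, the simple iterations contribute at least $G_s/\tau$ to $E[e^\Delta-1]$. In any other iteration,
\[
1-e^\Delta\le\min\{1,(-\Delta)_+\}\le\sum_{j>s}g(j-s)\bigl(\one_{R_j}+\kappa\mu_j^+\bigr).
\]
The second inequality holds because a rise of $j$ increases $Y_s$ by at most $\alpha+H_r\beta(j-s)$, and $\min\{1,\cdot\}$ is subadditive. By Lemma~\ref{lem:rise}, (\ref{eq:D}) and $\theta_{ij}\le p(1+K)$, the right-hand side has expectation at most
\[
\frac\kappa2\sum_{j>s}g(j-s)\zeta_j+\sum_{i>s}\frac{p(1+K)x_i}{q\tau}\sum_{s<j<i}g(j-s).
\]
The $i$th term of the second sum is $\beta(i-s)x_i/(2\tau)$, so the total is at most $G_s/(2\tau)$.
\end{proof}

So the drift of $U_s$ is never negative. The next lemma shows that it is proportional to $U_s$ once the function for a nearby larger index is small.

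\begin{lemma}\label{lem:down}
Let $s\le s'\le\min\{s+B,n\}$. If $Z_{s'}\le1/Q$, then $e^{Z_s}-1\le2e^2G_s$.
\end{lemma}

\begin{proof}
We first bound $Y_s$. Let $\sigma=\sum(\alpha+\beta(i-s))$, summed over the positions $i>s$ with $x_i\ne0$. Those with $i\le s'$ contribute at most $2\alpha B=1/4$. For $i>s'$,
\[
\alpha+\beta(i-s)\le\alpha+\beta(i-s')+C_2pB\le\frac Q4\bigl(\alpha+\beta(i-s')\bigr),
\]
so these positions contribute at most $QY_{s'}/4\le1/4$. Thus $\sigma\le1/2$. Using $H_a\le1+\ln a$ and the weighted arithmetic--geometric mean inequality, we get
\begin{equation}\label{eq:Y}
e^{2Y_s}\le e^{2\sigma}\prod_{i>s,\ x_i\ne0}x_i^{2\beta(i-s)}\le e\Bigl(1+2\sum_{i>s}\beta(i-s)x_i\Bigr)\le e(1+2G_s).
\end{equation}

Next we bound $\Gamma_s$, using $\kappa\mu_j\le K$. In Case~1, (\ref{eq:g}) gives
\[
\Gamma_s\le e^{\lambda B}(\Gamma_{s'}+K\alpha B)=O(n^{1/6}).
\]
In Case~2, note that each $\kappa\mu_j$ has at least as large a coefficient in $\Gamma_s$ as in $\Gamma_{s'}$. The differences sum to $\sum_{n-s'<d\le n-s}g(d)\le B$. So $\Gamma_s\le\Gamma_{s'}+KB=O(\sqrt n)$. In both cases $\Gamma_s=o(\ln r)$, and therefore $e^{2\Gamma_s}\le r/(2Kn)$.

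We can write $\Gamma_s=\sum_l\gamma_lx_l/r$ with $0\le\gamma_l\le K$. By~(\ref{eq:zeta}) and the Cauchy--Schwarz inequality,
\[
G_s\ge\sum_l\frac{\gamma_lx_l^2}{2r}\ge\frac{r\,\Gamma_s^2}{2Kn}.
\]
So if $\Gamma_s\ge1$ then $e^{2\Gamma_s}\le G_s$, and otherwise $e^{2\Gamma_s}\le e^2$. With~(\ref{eq:Y}), this gives
\[
e^{Z_s}\le\max\{e^{2Y_s},e^{2\Gamma_s}\}\le e^2(1+G_s).
\]
The lemma follows if $G_s\ge1$. If $G_s<1$, then $Z_s\le G_s<1$ and $e^{Z_s}-1\le2Z_s\le2G_s$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:all}]
For $s$ and $s'$ as in Lemma~\ref{lem:down} and for every $x$,
\begin{equation}\label{eq:chain}
E[U_s(x)-U_s(x')]\ge\frac{U_s-2QU_{s'}}{30\tau}.
\end{equation}
If $Z_{s'}\le1/Q$, this follows from Lemmas~\ref{lem:U} and~\ref{lem:down}, as $4e^2<30$. Otherwise $2QU_{s'}\ge1$, so the right-hand side is negative and Lemma~\ref{lem:U} suffices.

Let $\ell=\lceil n/B\rceil$ and $s_k=\min\{kB,n\}$, and define
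\[
\Phi=16B\sum_{k=0}^{\ell-1}(4Q)^kU_{s_k}.
\]
Summing~(\ref{eq:chain}) over the pairs $(s_k,s_{k+1})$ with these weights gives $E[\Phi(x)-\Phi(x')]\ge\Phi(x)/(60\tau)$. We have $\Phi(\mathbf 0)=0$. For $x\ne\mathbf 0$ we have $Z_0\ge\alpha$, so $U_0\ge\alpha/2$ and $1\le\Phi\le16B(4Q)^\ell$. By Theorem~\ref{thm:drift},
\[
E[T]\le60\tau\bigl(1+\ln(16B)+\ell\ln(4Q)\bigr).
\]
This is the required bound, since $\ell=O(m)$, $\ln B=O(m)$ and $Q=O(n/m^2)$.
\end{proof}

\section{Matching Lower Bounds}

In this section $f$ is the radix function. We reverse the numbering, so that position $1$ is the most significant.

\subsection{Revealing one position at a time}

We describe mutation in an equivalent way. In each iteration, each position is \emph{redrawn} with probability $p(r+1)/r$, and then receives a uniform value from $\{0,\dots,r\}$. Each particular value is drawn with probability $p/r$. Let the algorithm run forever, and let $\mathcal F_j$ be generated by the initial values and all redraws of positions $1,\dots,j$. The entire history of these positions is determined by~$\mathcal F_j$.

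Let $E_j$ be the set of iterations in which the first $j$ positions of the current string change. It is finite, and $E_j\subseteq E_{j+1}$. For $t\ge1$ let $N_j(t)=|E_j\cap[t,\infty)|$, and put $N_j(0)=\infty$. Then $N_j(t)\ge1$ implies $T\ge t$.

An iteration is \emph{$j$-quiet} if the offspring agrees with the current string on the first $j$ positions. Let $S_j(t,\Delta)$ count the $j$-quiet iterations among $t+1,\dots,t+\Delta$. It is non-increasing in $j$, and for deterministic $t$ and $\Delta$ it is binomial with parameters $\Delta$ and $(1-p)^j$.

Position $j+1$ takes any value drawn for it in an iteration of $E_j$. In a $j$-quiet iteration it takes only smaller values, and in all other iterations it is unchanged. Its \emph{last reset} is the last iteration $s\in E_j$ in which it is redrawn, with $s=0$ if there is none. For $\mathcal F_j$-measurable~$t$,
\begin{equation}\label{eq:reset}
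\Pr(s\ge t\mid\mathcal F_j)\ge1-e^{-pN_j(t)}.
\end{equation}

Condition on $\mathcal F_j$ and $s$. The value of position $j+1$ after iteration $s$ is uniform. Its redraws in $j$-quiet iterations are independent of this value and are unaffected by the conditioning, since those iterations are not in $E_j$. So after $s$ the position performs a descent from a uniform value, and every step of this descent is an element of $E_{j+1}\setminus E_j$.

Let $W$ be the number of steps, which is the number of non-zero values visited. By Section~\ref{sec:descent}, the value $v$ is visited with probability $1/(v+1)$, and the same is true conditional on a visit to a given larger value. So the visits are pairwise independent, and
\begin{equation}\label{eq:W}
E[W]=L:=H_{r+1}-1,\qquad\Var W\le L .
\end{equation}

\subsection{Delay and growth}

The first lemma turns many changes after time $t$ into a few changes after a later time. The second turns a few changes into many. In both, $t$ may be any $\mathcal F_j$-measurable non-negative integer.

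\begin{lemma}\label{lem:delay}
Let $\Delta\ge1$ and $1\le b\le n-j$ be integers. Conditional on $\mathcal F_j$, if $N_j(t)\ge n$, then $N_{j+b}(t+\Delta)$ stochastically dominates a binomial variable with parameters $b$ and
\[
\pi=\tfrac12(1-e^{-c})(1-p/r)^{S_j(t,\Delta)}.
\]
\end{lemma}

\begin{proof}
Let $j\le i<j+b$ and condition on $\mathcal F_i$. Consider the event that the last reset of position $i+1$ is at least $t$, that its value is then non-zero, and that it does not draw $0$ in an $i$-quiet iteration among $t+1,\dots,t+\Delta$. By~(\ref{eq:reset}) and the monotonicity of $N_i$ and $S_i$, this event has probability at least~$\pi$. If it occurs, the last step of the descent is an element of $E_{i+1}\setminus E_i$ later than $t+\Delta$.
\end{proof}

\begin{lemma}\label{lem:growth}
Let $r$ be sufficiently large and let $1\le\nu\le n$. There is a random variable $X$, whose law depends only on $c$, $n$, $r$ and $\nu$, with the following properties. If $N_j(t)\ge\nu$, then $\Pr(N_{j+d}(t)\ge n\mid\mathcal F_j)\ge\Pr(X\le d)$ for all $0\le d\le n-j$. Moreover,
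\[
E[X]\le(1+o(1))\Bigl(1+\frac1{p\nu}+\frac{c+\ln(n/\nu)}{p\ln r}\Bigr),\qquad
\Var X\le2\Bigl(1+\frac1{p\nu}\Bigr)E[X],
\]
where $o(1)$ refers to $r\to\infty$.
\end{lemma}

\begin{proof}
Let $h=L-L^{2/3}=(1+o(1))\ln r$. By~(\ref{eq:W}), $\Pr(W\ge h)\ge1-L^{-1/3}$. Reveal the positions $j+1,j+2,\dots$ in turn. Call one a success if its last reset is at least $t$ and its descent has at least $h$ steps. After $k$ successes, the current count $N_i(t)$ is at least $\nu+kh$. By~(\ref{eq:reset}) and $1-e^{-z}\ge z/(1+z)$, the next position is then a success with conditional probability at least
\[
\pi_k=(1-L^{-1/3})\Bigl(1+\frac1{p(\nu+kh)}\Bigr)^{-1}.
\]
So we may take $X$ to be a sum of independent geometric variables with means $1/\pi_k$, one for each $k\ge0$ with $\nu+kh<n$. There are at most $1+c/(ph)$ such $k$, and over them
\[
\sum_k\frac1{\nu+kh}\le\frac1\nu+\frac{\ln(n/\nu)}h .
\]
This bounds the mean. Finally, $\Var X\le\sum_k\pi_k^{-2}\le E[X]/\pi_0$.
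\end{proof}

For $0<\eta<1$, let $\Delta(j,\eta)=\lfloor\eta(r/p)(1-p)^{-j}\ln n\rfloor$.

\begin{corollary}\label{cor:delay}
There is a constant $c_1>0$ such that, for deterministic $t$, $j$ and $1\le b\le n-j$,
\[
\Pr\bigl(N_j(t)\ge n\text{ and }N_{j+b}(t+\Delta(j,\eta))<c_1bn^{-\eta}\bigr)=O\Bigl(\frac{\ln n}n+\frac{n^\eta}b\Bigr).
\]
\end{corollary}

\begin{proof}
The mean and variance of $S_j(t,\Delta(j,\eta))$ are at most $\eta(r/p)\ln n$. By Chebyshev's inequality, it exceeds $(r/p)(\eta\ln n+1)$ with probability $O(\ln n/n)$. If it does not, then $\pi=\Omega(n^{-\eta})$ in Lemma~\ref{lem:delay}. A binomial variable with mean $b\pi$ is below $b\pi/2$ with probability at most $4/(b\pi)$.
\end{proof}

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:sharp}]
Fix a small $\delta>0$ and let $j^*=\lfloor(1-\delta)n\rfloor$. The constants in terms $O(\delta)$ will depend only on~$c$. We first find a deterministic time $t^*$ such that $N_{j^*}(t^*)\ge n$ with probability $1-o(1)$. If $\ln r\le\delta\ln n$, we take $t^*=0$.

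Otherwise, let
\[
P=\frac{\delta^2\ln n}{p\ln r},\qquad b=\lceil\delta P\rceil,\qquad d=\lceil(1+\delta)P\rceil,\qquad B=b+d .
\]
Then $pP\le\delta$, and $P=n^{1-o(1)}$ because $\ln r\le n^{o(1)}$. Let $k=\lfloor j^*/B\rfloor\le n^{o(1)}$. Put $t_0=0$ and $t_{i+1}=t_i+\Delta(iB,\delta^2)$, and let $\mathcal G_i$ be the event $N_{iB}(t_i)\ge n$. The event $\mathcal G_0$ always holds.

Let $i<k$ and $\nu=c_1bn^{-\delta^2}=n^{1-\delta^2-o(1)}$. By Corollary~\ref{cor:delay}, the probability that $\mathcal G_i$ holds and $N_{iB+b}(t_{i+1})<\nu$ is at most $n^{\delta^2-1+o(1)}$. For this $\nu$, Lemma~\ref{lem:growth} gives $E[X]\le(1+o(1))P$ and $\Var X\le n^{\delta^2+o(1)}P$. By Chebyshev's inequality, $\Pr(X>d)\le n^{\delta^2-1+o(1)}$. So $\Pr(\mathcal G_i\setminus\mathcal G_{i+1})\le n^{\delta^2-1+o(1)}$, and $\mathcal G_k$ holds with probability $1-o(1)$.

We take $t^*=t_k$. Since $pB=O(\delta)$, $pkB\ge c-O(\delta)$ and $B=(1+O(\delta))P$,
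\[
t^*\ge\delta^2\,\frac rp\,\ln n\cdot\frac{e^{pkB}-1}{e^{pB}-1}-k\ge(1-O(\delta))\frac rp(e^c-1)\ln r .
\]

In both cases, now apply Corollary~\ref{cor:delay} with $t=t^*$, $j=j^*$, $\eta=1-\delta$ and the remaining $n-j^*\ge\delta n$ positions. With probability $1-o(1)$ we have $N_n(t^*+\Delta(j^*,1-\delta))\ge1$, and so
\[
T\ge t^*+(1-O(\delta))\frac rp\,e^c\ln n\ge(1-O(\delta))F(n,r).
\]
If $t^*=0$, the last inequality uses $\ln r\le\delta\ln n$. As $\delta$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:all}]
Let $m_0\ge4$ be a sufficiently large constant. If $m\le m_0$, then $r\le n^{m_0}$ and the claim is $E[T]=\Omega(rn\ln n)$, which follows from Theorem~\ref{thm:sharp}. So let $m>m_0$, and note that $m\le\ln r/\ln n$. Put
\[
\Delta=\Bigl\lfloor\frac r{2p}\ln\frac{en}{m^2}\Bigr\rfloor,\qquad
b=\Bigl\lceil\frac{4en}{(1-e^{-c})m}\Bigr\rceil .
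\]
Let $X$ be given by Lemma~\ref{lem:growth} with $\nu=m$, and let $d=\lceil2E[X]\rceil$. Then $B=b+d=O(n/m)$, and $B\le n$ if $m_0$ is large enough.

Let $j\le n-B$, condition on $\mathcal F_j$, and suppose that $N_j(t)\ge n$. Since $S_j(t,\Delta)\le\Delta$ and $(1-p/r)^\Delta\ge m^2/(en)$, we have $b\pi\ge2m$ in Lemma~\ref{lem:delay}. By Chebyshev's inequality, $N_{j+b}(t+\Delta)\ge m$ with probability at least $1/2$. By Lemma~\ref{lem:growth} and Markov's inequality, it follows that $N_{j+B}(t+\Delta)\ge n$ with probability at least~$1/4$.

Let $t_0=0$. For $0\le i<\lfloor n/B\rfloor$, let $t_{i+1}=t_i+\Delta$ if $N_{(i+1)B}(t_i+\Delta)\ge n$, and let $t_{i+1}=t_i$ otherwise. By induction, $t_i$ is $\mathcal F_{iB}$-measurable and $N_{iB}(t_i)\ge n$. So $T\ge t_i$ for every $i$, and each step adds $\Delta$ with probability at least $1/4$. Hence
\[
E[T]\ge\Bigl\lfloor\frac nB\Bigr\rfloor\frac\Delta4=\Omega\Bigl(rn\,m\ln\frac{en}{m^2}\Bigr).\qedhere
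\]
\end{proof}

\section{Conclusion}

We have determined the order of the worst-case optimisation time of the (1+1)~EA on linear functions for every alphabet size, and its leading constant whenever $\ln r\le n^{o(1)}$. For polynomial alphabets the choice of coefficients can change the leading constant, and for larger alphabets it can change the order of magnitude. It never costs more than a factor of $O(\sqrt n/\log n)$ over $rn\log n$. Our arguments do not give the leading constant when $\ln r$ is at least a fixed positive power of~$n$.

\end{document}
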